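\documentclass[11pt]{article}
\usepackage[a4paper,textwidth=15cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp existence criteria for constrained accretive evolutions\\
in general Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $u'+Au\ni f(t,u)$ with an $m$-accretive operator $A$ in a Banach
space $X$, Carath\'eodory forcing, and time-dependent constraints. For
uniformly convex $X^*$, Bothe recently proved well-posedness when $f$ is
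one-sided Lipschitz, and existence when $f$ satisfies a
measure-of-noncompactness estimate and the semigroup is equicontinuous. We
determine the exact scope of both theorems. The first holds in every Banach
space, under a one-sided condition that in separable spaces is also necessary
for the resulting stability estimate. The second holds for $A$ if and only if
forcing terms with values in a fixed finite set produce relatively compact
reachable sets. Every $m$-accretive operator has this property when the norm is
uniformly G\^ateaux differentiable, so equicontinuity is superfluous. In
general spaces local existence can fail even without constraints, for linear
$A$ and bounded continuous $f$ with two-dimensional range. This answers
Schechter's question on compact perturbations of $m$-dissipative operators in
the negative.

\smallskip\noindent
\textbf{Mathematics Subject Classification (2020).}
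Primary 47J35; Secondary 34G25, 46B20, 47H06, 47H08.
\end{abstract}

\section{Introduction}
We study the constrained evolution problem
\begin{equation}\label{ivp}
 u'(t)+Au(t)\ni f(t,u(t)),\qquad
 u(t)\in K_A(t):=K(t)\cap\overline{D(A)},\qquad u(t_0)=u_0,
\end{equation}
on $J=[0,a]$. Here $A$ is an $m$-accretive operator in a real Banach space
$X$, the sets $K(t)$ are closed, and $f$ is a Carath\'eodory map defined only
on the graph of $K_A$. Under the growth, measurability and subtangential
hypotheses (H) recalled in Section~\ref{s:prel}, Bothe
\cite[Theorems 8.5, 8.6 and Corollary 8.9]{Bo26} proved two theorems that
require no compactness from $A$.
\begin{enumerate}
\item[(I)] Problem \eqref{ivp} is well posed if $f$ is locally Lipschitz in the
state, or if $X^*$ is uniformly convex and $f$ is locally one-sided Lipschitz.
\item[(II)] Problem \eqref{ivp} is solvable if $X^*$ is uniformly convex, $-A$
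generates an equicontinuous semigroup, and, for some $k\in L^1_+(J)$,
\begin{equation}\label{betaf}
 \beta(f(t,B))\le k(t)\beta(B)\quad
 \text{for a.e. $t$ and all bounded }B\subset K_A(t).
\end{equation}
\end{enumerate}
Here $\beta$ is the Hausdorff measure of noncompactness. We keep (H) and ask
whether the assumptions on $X^*$ and on the semigroup can be deleted.

For (I) the answer is yes. Write $S_z(h)x$ for the solution of $v'+Av\ni z$,
$v(0)=x$, at time $h$. Theorem~\ref{T:wp} gives well-posedness in every Banach
space if, locally in the state,
\begin{equation}\label{LA}
 \Lambda(t,x,y):=\liminf_{h\downarrow0}
 \frac{\|S_{f(t,x)}(h)x-S_{f(t,y)}(h)y\|-\|x-y\|}{h}\le\omega(t)\|x-y\|
\end{equation}
with $\omega$ integrable. This condition follows from a one-sided Lipschitz
bound for the upper semi-inner product, so it covers both cases of (I). In
separable spaces it is also necessary for the stability estimate that comes
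with well-posedness. The lower semi-inner product suffices for densely defined
linear $A$, but not in general (Proposition~\ref{P:lower}).

For (II) the answer depends on $A$. By Theorem~\ref{T:char}, the estimate
\eqref{betaf} implies solvability for all data satisfying (H) if and only if
the states reachable from one point, by forcing terms with values in one finite
set, always form a relatively compact set. By Theorem~\ref{T:UG}, every
$m$-accretive operator has this property if the norm of $X$ is uniformly
G\^ateaux differentiable. Thus (II) holds without equicontinuity, and in a
larger class of spaces that includes nonreflexive ones. Finally,
Theorem~\ref{T:ex} gives unconstrained problems with bounded continuous forcing
of two-dimensional range and no local solution. In one example $A$ is densely
defined and the semigroup is equicontinuous. In the other $A$ is linear and
$X^*$ is locally uniformly convex.

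\medskip\noindent
\textit{Dissipative equations on closed sets.}
For $A=0$ and continuous $f$, existence under subtangential and dissipativity
conditions in general spaces goes back to Martin \cite{Ma73}. Moving sets are
treated by Iwamiya \cite{Iw83} and by Kobayashi, Tanaka and Tomizawa
\cite{KTT15}. From this line of work we take the idea of comparing two
approximate solutions through an auxiliary pair built with common steps.
Conditions resembling \eqref{LA} are used for mutational equations in
\cite{KT18}. For accretive $A$, see \cite{Bo96,Bo05} for continuous and
\cite{Bo03,Bo26} for Carath\'eodory forcing. The use of Scorza--Dragoni sets
and local majorants to handle exceptional times follows \cite{Bo03,Bo26}, and
we quote the bounded and separable reductions of \cite{Bo26}.

\medskip\noindent
\textit{Compact perturbations.}
Continuous dissipative plus compact right-hand sides were treated by Volkmann
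\cite{Vo80} and Schechter \cite{Sch81}. For $m$-accretive $A$ and compact or
condensing forcing, see \cite{Gu83,Ci92,Bo98,BMM24}. The estimate behind (II)
is proved in \cite{Bo98} for uniformly convex $X^*$ and equicontinuous
semigroups, and it is shown there that this estimate can fail in other spaces.
Schechter \cite{Sch87} asked whether continuous compact perturbations of
$m$-dissipative operators always admit local solutions. He examined linear
operators for which the usual method, based on what he calls Gihman's property,
breaks down, and left existence open. I know of no earlier answer.

\section{Preliminaries}\label{s:prel}
\subsection{Mild solutions}
Put $D:=\overline{D(A)}$, and let $|E|$ be the Lebesgue measure of
$E\subset\R$. The bracket
$[x,z]:=\lim_{h\downarrow0}h^{-1}(\|x+hz\|-\|x\|)$ is upper semicontinuous and
satisfies $|[x,z]|\le\|z\|$. With the duality map $\mathcal F$, the semi-inner
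products $(z,x)_+$ and $(z,x)_-$ are the maximum and the minimum of $x^*(z)$
over $x^*\in\mathcal F(x)$. One has $(z,x)_+=\|x\|[x,z]$. For bounded $B$,
$\beta(B)$ is the infimum of all $r$ such that finitely many balls of radius
$r$ cover $B$.

We use the following standard facts \cite{Ba10}. The resolvents
$J_\lambda=(I+\lambda A)^{-1}$ are nonexpansive, and $J_\lambda x\to x$ as
$\lambda\downarrow0$ for $x\in D$. For $x\in D$ and integrable $w$, the problem
$u'+Au\ni w$, $u(s)=x$, has a unique mild solution $u(\cdot;s,x,w)$. It is
continuous, $D$-valued, and the uniform limit of implicit Euler schemes. Mild
solutions can be restricted and concatenated. If $u,v$ are mild solutions with
forcing terms $w,\tilde w$, then for $s\le t$
\begin{equation}\label{contr}
 \|u(t)-v(t)\|-\|u(s)-v(s)\|\le\int_s^t[u-v,w-\tilde w]\,d\tau
 \le\int_s^t\|w-\tilde w\|\,d\tau .
\end{equation}
In particular, $S_z(h)x:=u(h;0,x,z)$ defines a contraction semigroup on $D$
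for every $z\in X$. We write $S=S_0$.

\subsection{Standing hypotheses and reduction}
Let $G:=\{(t,x):t\in J,\ x\in K_A(t)\}$. By (H) we mean the following
hypotheses, which are those of \cite[Corollary 8.9]{Bo26}.
\begin{enumerate}
\item[(H1)] The sets $K(t)$ are closed, $K_A(0)\ne\emptyset$, and $G$ is closed
from the left: if $(t_n,x_n)\in G$, $t_n\nearrow t$ and $x_n\to x$, then
$(t,x)\in G$.
\item[(H2)] $f:G\to X$ is Carath\'eodory: $f(t,\cdot)$ is continuous for a.e.\
$t$, and each $f(\cdot,x)$ is the restriction of a strongly measurable map on
$J$. Moreover, either $G$ and $f$ are measurable for the product of the
Lebesgue and Borel $\sigma$-algebras ($f$ is \emph{jointly measurable}), or $f$
extends to a Carath\'eodory map on some set $J\times Z\supset G$.
\item[(H3)] There are finite-valued $c,\psi\in L^1_+(J)$ and a null set
$N\subset[0,a)$ such that $\|f(t,x)\|\le c(t)(1+\|x\|)$ on $G$ and, for
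$(t,x)\in G$ with $t<a$,
\begin{align*}
 &\liminf_{h\downarrow0}h^{-1}d\bigl(S_{f(t,x)}(h)x,K_A(t+h)\bigr)=0
 &&\text{if }t\notin N,\\
 &\liminf_{h\downarrow0}h^{-1}\Bigl(d\bigl(S(h)x,K_A(t+h)\bigr)
   -\int_t^{t+h}\psi\Bigr)^+=0&&\text{if }t\in N.
\end{align*}
\end{enumerate}
A \emph{solution} on a compact interval is a continuous $u$ with graph in $G$
such that $w=f(\cdot,u(\cdot))$ is integrable and $u$ is a mild solution of
$u'+Au\ni w$. The tube $K$ is \emph{viable} if \eqref{ivp} has a solution on
$[t_0,a]$ for all $(t_0,u_0)\in G$ with $t_0<a$.

Call the problem \emph{reduced} if (H) holds, $X$ is separable, $K=K_A$, $f$ is
jointly measurable, $\|f(t,x)\|\le c(t)$ on $G$, and $\psi=c$. The next result
is \cite[Lemma 4.1 and Theorem 6.10]{Bo26}, combined as in the proof of
\cite[Corollary 8.9]{Bo26}.

\begin{proposition}[Bothe]\label{P:red}
Assume \emph{(H)} and let $(t_0,u_0)\in G$, $t_0<a$. There is a closed
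separable subspace $Y$, invariant under all $J_\lambda$, in which the part
$A_Y$ of $A$ is $m$-accretive, and there is a reduced problem $(A_Y,K_Y,f_Y)$
in $Y$ on $[t_0,a]$, such that $u_0\in K_Y(t_0)$, $K_Y(t)\subset K_A(t)$ for
all $t$, and $f_Y(t,\cdot)=f(t,\cdot)$ on $K_Y(t)$ for a.e.\ $t$.
\end{proposition}

For data in $Y$ the Euler schemes of $A_Y$ and $A$ coincide. Hence solutions of
the reduced problem solve \eqref{ivp}.

A closed set $E\subset J$ is a \emph{Scorza--Dragoni set} if the restriction
of $f$ to $G\cap(E\times X)$ is continuous. If $X$ is separable and (H2) holds,
there are such sets with $|J\setminus E|$ arbitrarily small; see \cite{Ku91}
and \cite[Lemma 2.6]{Bo26}. They can be chosen to avoid a given null set.

\subsection{A continuation principle}
Part (a) below is the ordering principle of Br\'ezis and Browder \cite{BB76}.

\begin{lemma}\label{L:BB}
\emph{(a)} Let $\mathcal M$ be a preordered set with a nondecreasing time
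function $\mathcal M\to J$. If every increasing sequence has an upper bound,
then every element has a successor that has no strictly later successor.

\emph{(b)} Let $(t_j,x_j)\in J\times D$ with $t_j$ nondecreasing, and let
$g\in L^1_+(J)$. If $\|x_l-S(t_l-t_j)x_j\|\le\int_{t_j}^{t_l}g$ for $j\le l$,
then $(t_j,x_j)$ converges.
\end{lemma}

\begin{proof}
(a) Let $p_{j+1}$ be a successor of $p_j$ whose time is within $1/j$ of the
supremum over all successors of $p_j$, and take an upper bound of $(p_j)$.

(b) With $t=\lim t_j$ we have
$\limsup_l\|x_l-S(t-t_j)x_j\|\le\int_{t_j}^tg$ for every $j$. So $(x_l)$ is a
Cauchy sequence.
\end{proof}

\section{Approximate solutions}\label{s:approx}
In this section the problem is reduced and the initial point is $(0,u_0)$. We
construct approximate solutions with finitely many steps. On each step the
forcing approximates $f$ at all states that can be reached from the last node.
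This will replace the uniform continuity of the duality map used in
\cite{Bo26}.

By the Vitali--Carath\'eodory theorem, a finite-valued $g\in L^1_+(J)$ has
lower semicontinuous majorants $\ell:J\to(0,\infty]$ with $\ell>g$ everywhere
and $\int_J(\ell-g)$ arbitrarily small. Fix such a majorant $\gamma$ of $c+1$.
Then $\gamma>c(t)+1$ near any given $t$. For points of $G$, $z\in X$ and
$\rho\in L^1_+(J)$ define
\begin{align*}
 (s,x)\preceq(t,y)\quad&:\Longleftrightarrow\quad s\le t\ \text{ and }\
   \|y-S(t-s)x\|\le\textstyle\int_s^t\gamma,\\
 (s,x)\preceq_{z,\rho}(t,y)\quad&:\Longleftrightarrow\quad
   (s,x)\preceq(t,y)\ \text{ and }\ \|y-S_z(t-s)x\|\le\textstyle\int_s^t\rho.
\end{align*}
By \eqref{contr} these are partial orders, and they are given by closed
conditions. By Lemma~\ref{L:BB}(b) and (H1), an increasing sequence therefore
converges in $G$, and its limit is an upper bound. We use this whenever we
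apply Lemma~\ref{L:BB}(a) to these orders.

A \emph{step sequence} at $(\tau,\xi)\in G$, $\tau<a$, consists of
$h_j\downarrow0$ and $\xi_j\in K(\tau+h_j)$ such that
$(\tau,\xi)\preceq(\tau+h_j,\xi_j)$ for large $j$ and
\begin{equation}\label{step}
 \|\xi_j-S_{f(\tau,\xi)}(h_j)\xi\|=o(h_j)\qquad\text{in case }\tau\notin N.
\end{equation}

\begin{lemma}\label{L:step}
Every $(\tau,\xi)\in G$ with $\tau<a$ has a step sequence. For $(s,x)\in G$ and
$t\in[s,a]$ there is $y\in K(t)$ with $(s,x)\preceq(t,y)$.
\end{lemma}

\begin{proof}
If $\tau\notin N$, (H3) gives points with \eqref{step}, and then
$\|\xi_j-S(h_j)\xi\|\le h_jc(\tau)+o(h_j)$. If $\tau\in N$, it gives points
with $\|\xi_j-S(h_j)\xi\|\le\int_\tau^{\tau+h_j}c+o(h_j)$. Both bounds are at
most $\int_\tau^{\tau+h_j}\gamma$ for large $j$. For the second assertion apply
Lemma~\ref{L:BB}(a) to $G\cap([s,t]\times X)$.
\end{proof}

\begin{definition}
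A \emph{gauge} is a pair $(\eps,U)$ with $\eps>0$ and $U\supset N$ relatively
open in $J$. Its error density is $\rho:=\eps+2\gamma\chi_U$. A \emph{cell} for
this gauge is a quadruple $(s,t,x,z)$ with $(s,x)\in G$, $s<t\le a$ and
$z\in X$, such that $\|z\|\le\gamma$ on $[s,t]$ and
\[
 \|f(\tau,\xi)-z\|<\eps\qquad\text{whenever }(s,x)\preceq(\tau,\xi)
 \text{ and }\tau\in[s,t)\setminus U.
\]
A point $(\tau,\xi)\in G$ \emph{belongs to} the cell if $\tau\le t$ and
$(s,x)\preceq_{z,\rho}(\tau,\xi)$.
\end{definition}

Enlarging $U$ preserves cells and membership in them. If $[s,t]\subset U$, then
$(s,t,x,0)$ is a cell for every $x\in K(s)$.

\begin{lemma}[Properties of cells]\label{L:cell}
Fix a gauge $(\eps,U)$.
\begin{enumerate}
\item[(a)] If $J\setminus U$ is a Scorza--Dragoni set, every $(s,x)\in G$ with
$s<a$ starts a cell $(s,t,x,z)$, where $z=f(s,x)$ if $s\notin U$.
\item[(b)] If $(\tau,\xi)$ belongs to a cell $(s,t,x,z)$ and $\tau<t$, then
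$\|f(\tau,\xi)-z\|\le\rho(\tau)$. Moreover, every step sequence at $(\tau,\xi)$
satisfies $(\tau,\xi)\preceq_{z,\rho}(\tau+h_j,\xi_j)$ for large $j$.
\item[(c)] For every cell $(s,t,x,z)$ and every $\tau\in[s,t]$, some point
$(\tau,\xi)$ belongs to the cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s\in U$ take $[s,t]\subset U$ and $z=0$. Let $s\notin U$. Then
$\|f(s,x)\|\le\gamma$ near $s$, and $(s,x)\preceq(\tau,\xi)$ implies
\begin{equation}\label{funnel}
 \|\xi-x\|\le\|S(\tau-s)x-x\|+\int_s^\tau\gamma .
\end{equation}
The right-hand side tends to $0$ as $\tau\downarrow s$. Since $J\setminus U$ is
a Scorza--Dragoni set, every $t>s$ close to $s$ will do.

(b) If $\tau\in U$, then $\|f(\tau,\xi)-z\|\le2\gamma(\tau)$. For large $j$ we
have $[\tau,\tau+h_j]\subset U$ and
\[
 \|\xi_j-S_z(h_j)\xi\|\le\|\xi_j-S(h_j)\xi\|+h_j\|z\|
 \le2\int_\tau^{\tau+h_j}\gamma .
\]
If $\tau\notin U$, then $\tau\notin N$ and $\|f(\tau,\xi)-z\|<\eps$. By
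\eqref{step},
$\|\xi_j-S_z(h_j)\xi\|\le h_j\|f(\tau,\xi)-z\|+o(h_j)\le\eps h_j$ for large $j$.

(c) Order the points of the cell with time at most $\tau$ by
$\preceq_{z,\rho}$. By (b), those with time less than $\tau$ have strictly
later successors. Apply Lemma~\ref{L:BB}(a).
\end{proof}

To move two points simultaneously we must be able to prescribe the step sizes.

\begin{lemma}[Arbitrary step sizes]\label{L:adj}
After enlarging the null set $N$, the following holds. For every $(s,x)\in G$
and every sequence $h_j\downarrow0$ in $(0,a-s]$, there is a step sequence at
$(s,x)$ with these $h_j$.
\end{lemma}

\begin{proof}
Choose open sets $U_k\supset N$ with $|U_k|\to0$ whose complements are
Scorza--Dragoni sets. By Lebesgue's differentiation theorem there is a null set
$N'\supset N$ such that every $s\in[0,a)\setminus N'$ satisfies, for some $k$,
\[
 s\notin U_k\qquad\text{and}\qquad\int_s^{s+h}\gamma\chi_{U_k}=o(h).
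\]
Fix such an $s$ and $x\in K(s)$. Parts (a) and (c) of Lemma~\ref{L:cell}, for
the gauge $(\eps,U_k)$, give $d(S_{f(s,x)}(h)x,K(s+h))\le\eps h+o(h)$. As
$\eps$ is arbitrary, this distance is $o(h)$. This gives \eqref{step} for any
$(h_j)$, and the relation $\preceq$ follows as in Lemma~\ref{L:step}. Now
replace $N$ by $N'$. For $s\in N'$ the second assertion of Lemma~\ref{L:step}
provides the required points.
\end{proof}

From now on $N$ is the enlarged set. Lemma~\ref{L:cell} remains valid, because
its proof uses the subtangential conditions only through the existence of step
sequences.

\begin{definition}
A \emph{$\delta$-scheme} consists of a gauge with $\int_J\rho\le\delta$, points
$(t_i,x_i)\in G$ with $0=t_0<\dots<t_n=a$ and $x_0=u_0$, and cells
$(t_i,t_{i+1},x_i,z_i)$, $0\le i<n$, such that $(t_{i+1},x_{i+1})$ belongs to
the $i$th cell. Its \emph{forcing} is $w:=z_i$ on $[t_i,t_{i+1})$, and its
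\emph{trajectory} is $u:=u(\cdot;0,u_0,w)$.
\end{definition}

By \eqref{contr} and induction on $i$, every point $(\tau,\xi)$ belonging to a
cell of the scheme satisfies
\begin{equation}\label{close}
 (0,u_0)\preceq(\tau,\xi),\qquad\|\xi-u(\tau)\|\le\int_0^\tau\rho\le\delta .
\end{equation}

\begin{lemma}\label{L:scheme}
For every $\delta>0$ there is a $\delta$-scheme.
\end{lemma}

\begin{proof}
Choose a gauge $(\eps,U_0)$ such that $J\setminus U_0$ is a Scorza--Dragoni set
and the error density has integral at most $\delta/2$. Consider finite chains
$(0,u_0)=(t_0,x_0)\preceq\dots\preceq(t_n,x_n)$ with strictly increasing times.
Call the $i$th link \emph{good} if $(t_{i+1},x_{i+1})$ belongs to some cell
$(t_i,t_{i+1},x_i,z_i)$, and \emph{bad} otherwise. The \emph{defect} of the
chain is the sum of $\int_{t_i}^{t_{i+1}}\gamma$ over its bad links.

Let $\mathcal M\subset G$ consist of the points that are endpoints of chains of
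arbitrarily small defect, and order it by $\preceq$. The limit $p$ of an
increasing sequence $(p_j)$ in $\mathcal M$ lies in $\mathcal M$: if
$p\ne p_j$, append the link $p_j\preceq p$, whose contribution to the defect
tends to $0$ as $j\to\infty$. By Lemma~\ref{L:cell}(a),(c), a good link can be
appended at each point of $\mathcal M$ with time less than $a$. So
Lemma~\ref{L:BB}(a) yields a chain with $t_n=a$ and defect less than
$\delta/4$.

Enlarge $U_0$ to an open set $U$ that contains the closed intervals of the bad
links and satisfies $\int_{U\setminus U_0}\gamma\le\delta/4$. For the gauge
$(\eps,U)$ we have $\int_J\rho\le\delta$. The bad links become good with
$z_i=0$, since $\rho\ge\gamma$ on them.
\end{proof}

Let $u_n,w_n,\rho_n$ be the trajectory, forcing and error density of a
$2^{-n}$-scheme. Then $\|w_n\|\le\gamma$, and $\rho_n\to0$ a.e.\ because
$\sum\rho_n$ is integrable. Lemma~\ref{L:cell} and \eqref{close} give points
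$\xi_n(t)\in K(t)$ with
\begin{equation}\label{sel}
 \|\xi_n(t)-u_n(t)\|\le2^{-n}\ \text{ for all }t,\qquad
 \|f(t,\xi_n(t))-w_n(t)\|\to0\ \text{ for a.e. }t.
\end{equation}
No measurability of $\xi_n$ will be needed.

\begin{lemma}[Passage to the limit]\label{L:lim}
If a subsequence of $(u_n)$ converges uniformly, its limit $u$ solves
\eqref{ivp}.
\end{lemma}

\begin{proof}
Along the subsequence $\xi_n(t)\to u(t)$, so $u(t)\in K(t)$ for every $t$. By
\eqref{sel} and (H2), $w_n\to f(\cdot,u(\cdot))$ a.e., and hence in $L^1(J;X)$.
Now use \eqref{contr}.
\end{proof}

\section{Well-posedness under one-sided conditions}\label{s:wp}
We say that $f$ satisfies $(\mathrm L_A)$ if for every $x_0\in X$ there are
$r>0$ and a finite-valued $\omega\in L^1_+(J)$ such that \eqref{LA} holds for
a.e.\ $t$ and all $x,y\in K_A(t)\cap\overline B_r(x_0)$. Conditions
$(\mathrm L_+)$ and $(\mathrm L_-)$ are defined in the same way, with
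\eqref{LA} replaced by
\begin{equation}\label{Lpm}
 (f(t,x)-f(t,y),x-y)_\pm\le\omega(t)\|x-y\|^2 .
\end{equation}
By \eqref{contr} and upper semicontinuity of the bracket,
$\Lambda(t,x,y)\le[x-y,f(t,x)-f(t,y)]$. Hence $(\mathrm L_+)$ implies
$(\mathrm L_A)$. Locally Lipschitz maps satisfy $(\mathrm L_+)$. If
$\mathcal F$ is single-valued, in particular if $X^*$ is uniformly convex, then
$(\mathrm L_+)$ coincides with the condition $(\mathrm L_-)$ used in
\cite{Bo26}.

\begin{lemma}[Comparison of schemes]\label{L:comp}
Let the problem be reduced. Suppose that \eqref{LA} holds for all $t$ outside a
null set $N_\omega$ and all $(t,x),(t,y)\succeq(0,u_0)$. Then the trajectories
$u,\tilde u$ of a $\delta$-scheme and a $\tilde\delta$-scheme satisfy
\[
 \max_J\|u-\tilde u\|\le4(\delta+\tilde\delta)\exp\|\omega\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\delta+\tilde\delta$, $e(t)=\|u(t)-\tilde u(t)\|$ and
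$g=\omega\cdot(e+\sigma)$. Fix $\eta>0$ and $T\in(0,a]$. Choose a lower
semicontinuous $\ell_0>g$ and an open set $V\supset N\cup N_\omega$ such that
$\ell:=\ell_0+2\gamma\chi_V$ satisfies $\int_J(\ell-g)\le\eta$.

The nodes of the two schemes cut $[0,T]$ into finitely many intervals. Let
$[s,s']$ be one of them. It lies in the time interval of a cell
$(t_i,t_{i+1},x_i,z)$ of the first scheme, and in that of a cell of the second
scheme with vector $\tilde z$. Consider the triples $(\tau,\xi,\tilde\xi)$ with
$\tau\in[s,s']$ such that $(\tau,\xi)$ and $(\tau,\tilde\xi)$ belong to these
two cells, respectively. Let $(\tau',\xi',\tilde\xi')$ be a successor of
$(\tau,\xi,\tilde\xi)$ if
$(\tau,\xi)\preceq_{z,\rho}(\tau',\xi')$,
$(\tau,\tilde\xi)\preceq_{\tilde z,\tilde\rho}(\tau',\tilde\xi')$ and
\begin{equation}\label{pair}
 \|\xi'-\tilde\xi'\|\le\|\xi-\tilde\xi\|+\int_\tau^{\tau'}\ell .
\end{equation}
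As before, increasing sequences converge to upper bounds.

We claim that each triple with $\tau<s'$ has a strictly later successor. Choose
$h_j\downarrow0$ realizing the lower limit $\Lambda(\tau,\xi,\tilde\xi)$.
Lemma~\ref{L:adj} gives step sequences $(h_j,\xi_j)$ at $(\tau,\xi)$ and
$(h_j,\tilde\xi_j)$ at $(\tau,\tilde\xi)$. By Lemma~\ref{L:cell}(b) it remains
to check \eqref{pair} for large $j$. If $\tau\in V$, it follows from
\[
 \|\xi_j-\tilde\xi_j\|\le\|S(h_j)\xi-S(h_j)\tilde\xi\|
 +2\int_\tau^{\tau+h_j}\gamma .
\]
If $\tau\notin V$, then \eqref{close} gives
$\|\xi-\tilde\xi\|\le e(\tau)+\sigma$, so \eqref{step} and \eqref{LA} yield
\[
 \|\xi_j-\tilde\xi_j\|\le\|\xi-\tilde\xi\|+h_jg(\tau)+o(h_j).
\]
This implies \eqref{pair}, because $\ell_0$ is lower semicontinuous and
$\ell_0(\tau)>g(\tau)$. The claim follows. By Lemma~\ref{L:BB}(a), every triple
has a successor at time $s'$.

Start from $(0,u_0,u_0)$ and cross the intervals one after another. On reaching
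a node $t_{i+1}<T$ of the first scheme, replace the current $\xi$ by $x_{i+1}$,
which starts the next cell. Both points belong to the $i$th cell at time
$t_{i+1}$, so $\|\xi-x_{i+1}\|\le2\int_{t_i}^{t_{i+1}}\rho$. Treat the nodes of
the second scheme likewise. The replacements have total size at most $2\sigma$.
We therefore arrive at a triple $(T,\xi,\tilde\xi)$ with
$\|\xi-\tilde\xi\|\le2\sigma+\int_0^T\ell$. Using \eqref{close} and letting
$\eta\to0$, we obtain
\[
 e(T)+\sigma\le4\sigma+\int_0^T\omega(t)(e(t)+\sigma)\,dt .
\]
Gronwall's lemma finishes the proof.
\end{proof}

Call the problem \emph{locally stable} if for every $x_0\in X$ there are $r>0$
and $\omega\in L^1_+(J)$ such that any two solutions on an interval $[s,t]$
with values in $\overline B_r(x_0)$ satisfy
\begin{equation}\label{stab}
 \|u(t)-v(t)\|\le\exp\Bigl(\int_s^t\omega\Bigr)\|u(s)-v(s)\| .
\end{equation}

\begin{theorem}[Well-posedness in arbitrary Banach spaces]\label{T:wp}
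Let $A$ be $m$-accretive in a real Banach space $X$, and assume \emph{(H)}.
\begin{enumerate}
\item[(a)] If $f$ satisfies $(\mathrm L_A)$, in particular if it satisfies
$(\mathrm L_+)$, then \eqref{ivp} has exactly one solution on $[t_0,a]$ for
every $(t_0,u_0)\in G$ with $t_0<a$. The problem is locally stable, and the
solution depends continuously on $u_0\in K_A(t_0)$ in $C([t_0,a];X)$.
\item[(b)] Conversely, if $X$ is separable, $K$ is viable, and the problem is
locally stable, then $f$ satisfies $(\mathrm L_A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) \emph{Stability.} Let $r,\omega$ be as in $(\mathrm L_A)$. Let $u,v$ be
solutions with values in $\overline B_r(x_0)$ and forcing terms $w,\tilde w$,
and put $e=\|u-v\|$. By \eqref{contr}, the function
$\tau\mapsto e(\tau)-\int_s^\tau\|w-\tilde w\|$ is nonincreasing. Hence $e$ is
differentiable a.e.\ and $e(\tau)\le e(s)+\int_s^\tau e'$. At a Lebesgue point
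$\tau$ of $w$, \eqref{contr} gives
\begin{equation}\label{freeze}
 \|u(\tau+h)-S_{f(\tau,u(\tau))}(h)u(\tau)\|
 \le\int_\tau^{\tau+h}\|w(\theta)-w(\tau)\|\,d\theta=o(h),
\end{equation}
and similarly for $v$. Thus
$e'(\tau)=\Lambda(\tau,u(\tau),v(\tau))\le\omega(\tau)e(\tau)$ a.e. Gronwall's
lemma gives \eqref{stab}, and uniqueness follows.

\emph{Existence.} Shift $t_0$ to $0$ and pass to the reduced problem of
Proposition~\ref{P:red}, which inherits $(\mathrm L_A)$. Take $r,\omega$ for
the centre $u_0$. By \eqref{funnel} there is $a_0>0$ such that
$\xi\in\overline B_r(u_0)$ whenever $(0,u_0)\preceq(\tau,\xi)$ and
$\tau\le a_0$. Lemmas \ref{L:scheme}, \ref{L:comp} and \ref{L:lim}, applied on
$[0,a_0]$, give a solution there.

So the original problem has unique local solutions from every point of $G$
before time $a$. A solution on $[t_0,\tau)$ is bounded, by the growth condition
and Gronwall's lemma. Its forcing is then integrable up to $\tau$, so it
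extends to $\tau$ as a mild solution, and $u(\tau)\in K_A(\tau)$ by (H1). Hence
the maximal solution is defined on $[t_0,a]$.

\emph{Continuous dependence.} Given a solution $u$, split $[t_0,a]$ into
finitely many intervals, on each of which $u$ stays in some ball
$B_{r/2}(x_0)$ with $r$ as in \eqref{stab}. Applied successively, \eqref{stab}
shows that a solution $v$ with $v(t_0)$ close to $u(t_0)$ cannot leave the
corresponding balls $B_r(x_0)$, and that
$\max\|u-v\|\le\mathrm{const}\cdot\|u(t_0)-v(t_0)\|$.

(b) We argue as in \cite[Proposition 3.3]{Bo26}. Let $r,\omega$ be as in
\eqref{stab}. Almost every $\tau<a$ is a Lebesgue point of $\omega$ and lies in
a Scorza--Dragoni set $E$ with
$\int_{[\tau,\tau+h]\setminus E}(1+c)=o(h)$. For such $\tau$, \eqref{freeze}
holds for \emph{every} solution starting at time $\tau$: use continuity of $f$
on $E$ and the growth bound off $E$. Apply \eqref{freeze} and \eqref{stab} to
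solutions starting from $x,y\in K_A(\tau)\cap\overline B_{r/2}(x_0)$. This
gives $\Lambda(\tau,x,y)\le\omega(\tau)\|x-y\|$.
\end{proof}

\begin{proposition}[The lower semi-inner product]\label{P:lower}
Assume \emph{(H)} and $(\mathrm L_-)$. If $A$ is linear and densely defined,
the conclusions of Theorem~\ref{T:wp}(a) hold. For general $A$, both existence
and uniqueness can fail.
\end{proposition}

\begin{proof}
Let $A$ be linear and densely defined. Mild solutions are then given by
variation of constants. Testing with a suitable element of $\mathcal F(d)$
shows that
\begin{equation}\label{back}
 (p,d)_-\le\omega\|d\|^2\quad\Longrightarrow\quad
 (1-h\omega)\|d\|\le\|d-hp\|\quad(h>0).
\end{equation}
For two solutions in a ball where \eqref{Lpm} holds, put $d=u-v$ and
$p=f(\cdot,u)-f(\cdot,v)$. At Lebesgue points of $p$ we have
$d(t)-hp(t)=S(h)d(t-h)+o(h)$. So \eqref{back} gives $\|d\|'\le\omega\|d\|$
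a.e., and \eqref{stab} follows as before.

For existence it suffices to verify $(\mathrm L_A)$ for the reduced problem.
Let \eqref{Lpm} hold on $\overline B_r(x_0)$. By Lusin's theorem, almost every
$t\notin N$ has the following property: there are $h_j\downarrow0$ such that
$t$ and all $t+h_j$ lie in one Scorza--Dragoni set on which $\omega$ is
continuous and \eqref{Lpm} is valid. For
$x,y\in K(t)\cap\overline B_{r/2}(x_0)$ take step sequences $(h_j,x_j)$ and
$(h_j,y_j)$ from Lemma~\ref{L:adj}. Since $S_z(h)x=S(h)x+hz+o(h)$,
\[
 x_j-y_j-h_j\bigl(f(t+h_j,x_j)-f(t+h_j,y_j)\bigr)=S(h_j)(x-y)+o(h_j).
\]
By \eqref{back}, $(1-h_j\omega(t+h_j))\|x_j-y_j\|\le\|x-y\|+o(h_j)$. Together
with \eqref{step} this gives \eqref{LA}.

For the counterexamples let $E$ be a Banach space, and give $X=E\times E$ the
maximum norm. Define $A$ on the diagonal by $A(x,x)=\{0\}\times E$. Then
$J_\lambda(x,y)=(x,x)$, so $A$ is $m$-accretive. Let $K\equiv X$ and
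$f(t,(x,x))=(g(x),0)$, where $g:E\to E$ is continuous with linear growth. Then
(H) holds. Since $\mathcal F(d,d)$ contains a functional of the form
$(0,d^*)$, condition $(\mathrm L_-)$ holds with $\omega=0$. The Euler scheme
shows that \eqref{ivp} is the equation $x'=g(x)$. For $E=\R$ and
$g(x)=\sqrt{|x|}$ uniqueness fails. For $E=c_0$ and Dieudonn\'e's map
$g(x)=(\sqrt{|x_k|}+1/k)_k$ \cite{Di50}, a solution starting from $0$ would
satisfy $x_k(t)\ge t^2/4$ for all $k$. So there is none.
\end{proof}

\section{Existence under a measure-of-noncompactness estimate}\label{s:mnc}
For $t>0$, $x\in D$ and a finite set $C\subset X$ put
\[
 R(t,x,C):=\{u(t;0,x,w):\ w:[0,t]\to C\text{ measurable}\}.
\]
We say that $A$ has \emph{compact reachable sets} if all these sets are
relatively compact. This is a relative of Gihman's property in \cite{Sch87}. It
is much weaker than compactness for all integrably bounded forcing terms, as
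assumed in \cite[Theorem 8.2(b)]{Bo26}. For example, it holds for $A=0$ in
every space.

\subsection{A necessary and sufficient condition}
\begin{lemma}\label{L:beta}
Let $X$ be separable and let $A$ have compact reachable sets. If $x\in D$ and
$w_n\in L^1(J;X)$ satisfy $\|w_n\|\le\phi\in L^1_+(J)$, then
\[
 \beta(\{u(t;0,x,w_n):n\ge1\})\le\int_0^t\beta(\{w_n(s):n\ge1\})\,ds
 \qquad(t\in J).
\]
\end{lemma}

\begin{proof}
Let $C_m$ be increasing finite sets that contain $0$ and have dense union. The
measurable functions $b_m(s)=\sup_nd(w_n(s),C_m)\le\phi(s)$ decrease to
$\beta(\{w_n(s):n\ge1\})$, which is therefore measurable. Replace $w_n(s)$ by
its first nearest point in a fixed enumeration of $C_m$. By \eqref{contr}, each
$u(t;0,x,w_n)$ lies within $\int_0^tb_m$ of the relatively compact set
$R(t,x,C_m)$. Let $m\to\infty$.
\end{proof}

\begin{theorem}[Characterization of viability]\label{T:char}
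For an $m$-accretive operator $A$ in a real Banach space, the following are
equivalent.
\begin{enumerate}
\item[(a)] For all $a>0$ and all $K,f$ satisfying \emph{(H)} and \eqref{betaf},
the tube $K$ is viable.
\item[(b)] For all $a>0$ and all $K,f$ satisfying \emph{(H)} with $f(G)$
finite, the tube $K$ is viable.
\item[(c)] $A$ has compact reachable sets.
\item[(d)] $\liminf_{h\downarrow0}h^{-1}\beta(R(h,x,C))=0$ for all $x\in D$ and
all finite $C\subset X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (c) implies (d).

\emph{Step 1: (c) implies (a).} Shift $t_0$ to $0$ and pass to the reduced
problem in $Y$. The operator $A_Y$ has compact reachable sets. Since
$\beta_X\le\beta_Y\le2\beta_X$ on bounded subsets of $Y$, \eqref{betaf} holds
in $Y$ with $2k$ in place of $k$. Let $u_n,w_n,\xi_n$ be as in \eqref{sel} and
put $\varphi(t)=\beta_Y(\{u_n(t):n\ge1\})$. This function is bounded, and it is
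measurable as in Lemma~\ref{L:beta}. Adding a null sequence to a bounded
sequence does not change its measure of noncompactness. So for a.e.\ $s$
\[
 \beta_Y(\{w_n(s)\})=\beta_Y(\{f(s,\xi_n(s))\})
 \le2k(s)\beta_Y(\{\xi_n(s)\})=2k(s)\varphi(s).
\]
Lemma~\ref{L:beta} and Gronwall's lemma give $\varphi=0$. Hence a subsequence
of $(u_n)$ converges at all rational times. It converges uniformly, because
$\|u_n(t)-u_m(t)\|\le\|u_n(s)-u_m(s)\|+2\int_s^t\gamma$ for $s\le t$. Apply
Lemma~\ref{L:lim}.

It remains to show that (b) and (d) fail if (c) fails.

\emph{Step 2: a point from which trajectories spread linearly.} If (c) fails,
there are $T,\kappa>0$, $x\in D$, a finite set $C$ and Borel maps
$w_n:[0,T]\to C$ such that the points $u(T;0,x,w_n)$ have mutual distances at
least $3\kappa T$. Fix $M>\max_{z\in C}\|z\|$ and a free ultrafilter
$\mathcal U$ on $\N$. On $[0,T]\times D$ define
\[
 (s,y)\le(t,y')\quad:\Longleftrightarrow\quad s\le t\ \text{ and }\
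 \lim_{n\to\mathcal U}\|u(t;s,y,w_n)-y'\|\le\kappa(t-s).
\]
By \eqref{contr} this relation is transitive, and it implies
$\|y'-S(t-s)y\|\le(M+\kappa)(t-s)$. So an increasing sequence $(t_j,y_j)$ has a
limit $(t,y)$, by Lemma~\ref{L:BB}(b). For $i\le j$,
\[
 \|u(t;t_i,y_i,w_n)-y\|\le\|u(t_j;t_i,y_i,w_n)-y_j\|+M(t-t_j)
 +\|S(t-t_j)y_j-y\|.
\]
Letting $n\to\mathcal U$ and then $j\to\infty$ shows that $(t,y)$ is an upper
bound. By the separation of the points $u(T;0,x,w_n)$, no successor of $(0,x)$
has time $T$. Lemma~\ref{L:BB}(a) thus yields a point $(s,y)$ with $s<T$ that
has no strictly later successor.

Put $a=T-s$, shift $s$ to $0$, and let $v_n=u(\cdot;0,y,w_n)$ with the shifted
$w_n$. Then
\begin{equation}\label{spread}
 \lim_{n\to\mathcal U}\|v_n(t)-y'\|>\kappa t
 \qquad\text{for all }t\in(0,a],\ y'\in D .
\end{equation}
Fix $m$ and $b\in(0,a]$. Choose a finite set $Q\subset[b,a]$ such that each
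$t\in[b,a]$ has some $q\in Q$ with $0\le q-t\le\kappa b/(4M)$. By
\eqref{spread}, the set of $n$ with $\|v_n(q)-v_m(q)\|>\kappa q$ for all
$q\in Q$ belongs to $\mathcal U$. For these $n$ and all $t\in[b,a]$,
\eqref{contr} gives
\[
 \|v_n(t)-v_m(t)\|\ge\kappa q-2M(q-t)\ge\kappa t/2.
\]
Finite intersections of sets in $\mathcal U$ are infinite. We can therefore
choose a subsequence inductively so that, after relabelling,
\begin{equation}\label{sep}
 \|v_n(t)-v_m(t)\|\ge\kappa t/2\qquad\text{for }m<n\text{ and }a/m\le t\le a .
\end{equation}
In particular $\beta(R(t,y,C))\ge\kappa t/4$ on $(0,a]$, so (d) fails.

\emph{Step 3: a tube that is not viable.} We let the $n$th trajectory enter the
tube only at time $a/n$. Put
\[
 K(0)=\{y\},\qquad K(t)=\{v_n(t):n\ge a/t\}\quad(0<t\le a).
\]
Let $f(0,y)=0$ and $f(t,v_n(t))=w_n(t)$ for $n\ge a/t$. By \eqref{sep}, $f$ is
well defined and each $K(t)$ is closed and discrete. The graph $G$ is a
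countable union of compact sets, and $f$ is a Borel map with finite range. So
(H2) holds.

Suppose that $0<t_j\nearrow t$ and that $v_{n_j}(t_j)\in K(t_j)$, with
$n_j\ge a/t_j$, converges to $\xi$. Then $v_{n_j}(t)\in K(t)$ and
$\|v_{n_j}(t)-S(t-t_j)v_{n_j}(t_j)\|\le M(t-t_j)$. Hence $v_{n_j}(t)\to\xi$ and
$\xi\in K(t)$, which proves (H1).

Following a trajectory $v_n$, with $n\ge a/h$ if $t=0$, gives
$d(S(h)\xi,K(t+h))\le Mh$ for all $(t,\xi)\in G$. If $t>0$ is a Lebesgue point
of all $w_n$, then also $d(S_{f(t,\xi)}(h)\xi,K(t+h))=o(h)$, as in
\eqref{freeze}. So (H3) holds with $c=\psi=M$.

Suppose that $u$ is a solution on $[0,b]$ with $b>0$. For $t>0$ write
$u(t)=v_{n(t)}(t)$ with $n(t)\ge a/t$. For $0<t<t'\le b$, \eqref{contr} gives
$\|u(t')-v_{n(t)}(t')\|\le2M(t'-t)$. By \eqref{sep}, $n(t')=n(t)$ as soon as
$4M(t'-t)<\kappa t'$. Thus $n(\cdot)$ is locally constant, hence constant, on
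$(0,b]$. This contradicts $n(t)\ge a/t$, so (b) fails.
\end{proof}

\begin{remark}
If $A$ is linear and densely defined, or continuous and everywhere defined,
then $R(h,x,C)$ lies within $o(h)$ of the compact set
$S(h)x+h\operatorname{conv}C$. So (d) holds for these operators in every Banach
space.
\end{remark}

\subsection{Uniformly G\^ateaux differentiable norms}
The norm of $X$ is \emph{uniformly G\^ateaux differentiable} if, for each fixed
$z$, the two-sided limit $\lim_{h\to0}h^{-1}(\|x+hz\|-\|x\|)$ exists uniformly
for $\|x\|=1$. This holds if $X^*$ is uniformly convex, and every separable
Banach space has an equivalent norm of this kind \cite[Chapter II]{DGZ93}.

The next proof rests on an idea familiar from asymptotic centres, used for
example by Reich \cite{Re80}: at an almost optimal centre, the derivative of
the norm in a fixed direction is small. We apply it to balls that contain many,
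but only finitely many, terms of a sequence. The centre can then be moved into
$D$, and a counting argument takes the place of equicontinuity.

\begin{theorem}[Viability without equicontinuity]\label{T:UG}
If the norm of $X$ is uniformly G\^ateaux differentiable, every $m$-accretive
operator in $X$ has compact reachable sets. Consequently \emph{(H)} and
\eqref{betaf} imply that $K$ is viable.
\end{theorem}

\begin{proof}
Suppose that $R(T,x,C)$ is not relatively compact. Then there are $\eps>0$ and
$C$-valued $w_n$ such that $u_n=u(\cdot;0,x,w_n)$ satisfy
$\|u_n(T)-u_l(T)\|\ge\eps$ for $n\ne l$. Fix $M>\max_{z\in C}\|z\|$ and define
\[
 \nu(t,r):=\sup_{y\in X}\#\{n:\|u_n(t)-y\|<r\},\qquad
 \mu(t):=\inf\{r>0:\nu(t,r)=\infty\}.
\]
Then $\mu$ is finite, $\mu(0)=0$ and $\mu(T)\ge\eps/2$.

Let $s<T$ and $r>\mu(s)$. For each $L\in\N$ there are a set $F_L$ of $L$
indices and a point $y_L$ with $\|u_n(s)-y_L\|<r$ for $n\in F_L$. We may assume
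that $y_L\in D$. Indeed, $F_L$ is finite and
\[
 \|u_n(s)-J_\lambda y_L\|\le\|u_n(s)-J_\lambda u_n(s)\|+\|u_n(s)-y_L\|,
\]
so $y_L$ can be replaced by $J_\lambda y_L$ with small $\lambda$. Put
$d^L_n(t)=u_n(t)-S(t-s)y_L$. For $n\in F_L$ and $t\ge s$, \eqref{contr} gives
\begin{equation}\label{dn}
 \|d^L_n(t)\|<r+\int_s^t[d^L_n(\tau),w_n(\tau)]\,d\tau\le r+M(t-s).
\end{equation}
Hence $\mu(t)\le\mu(s)+M(t-s)$. So $\mu(t)-Mt$ is nonincreasing, $\mu$ is
differentiable a.e., and $0<\mu(T)\le\int_0^T\mu'$.

Fix $s\in(0,T)$ with $\mu'(s)>0$, and let $0<\delta<\mu'(s)$. Since $\mu\ge0$,
the number $m:=\mu(s)$ is positive. By the assumption on the norm there is
$\eta>0$ such that
\[
 \|d-\eta z\|\le\|d\|-\eta[d,z]+\eta\delta/2
 \qquad\text{for }z\in C\text{ and }\|d\|\ge m/2 .
\]
Put $\kappa=\min\{m/2,\eta\delta/4\}$. For $z\in C$ it follows that
\begin{equation}\label{shrink}
 \|d\|<m+\kappa,\ \ [d,z]>\delta\quad\Longrightarrow\quad
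 \min\{\|d\|,\|d-\eta z\|\}<m-\kappa .
\end{equation}

Let $h>0$ be so small that $s+h\le T$, $Mh\le\kappa/2$, and $\mu>m-\kappa$ on
$[s,s+h]$. Let $m<r<m+\kappa/2$ and take $F_L,y_L$ as above. For $n\in F_L$
define the measurable set
\[
 B^L_n:=\{t\in[s,s+h]:[d^L_n(t),w_n(t)]>\delta\}.
\]
If $t\in B^L_n$, then \eqref{dn} and \eqref{shrink} place $u_n(t)$ in one of
the open balls of radius $m-\kappa$ centred at $S(t-s)y_L+\eta z$,
$z\in C\cup\{0\}$. Therefore
\[
 \sum_{n\in F_L}\chi_{B^L_n}(t)\le(\#C+1)\,\nu(t,m-\kappa).
\]
The right-hand side is independent of $L$, and it is finite because
$m-\kappa<\mu(t)$. By bounded convergence,
$\sigma_L:=L^{-1}\sum_{n\in F_L}|B^L_n|\to0$.

At least $L/2$ indices $n\in F_L$ satisfy $|B^L_n|\le2\sigma_L$. For them
\eqref{dn} gives
\[
 \|u_n(s+h)-S(h)y_L\|<r+\delta h+2M\sigma_L .
\]
Letting $L\to\infty$ and then $r\downarrow m$, we obtain
$\mu(s+h)\le\mu(s)+\delta h$ for all small $h>0$. This contradicts
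$\delta<\mu'(s)$. The last assertion follows from Theorem~\ref{T:char}.
\end{proof}

In separable spaces with such a norm, Lemma~\ref{L:beta} now gives the estimate
of \cite{Bo98}, quoted as \cite[Lemma 8.4]{Bo26}, with the same constant and
for every $m$-accretive operator.

\section{Continuous compact forcing without local solutions}\label{s:ex}
The counterexample in Theorem~\ref{T:char} uses a moving tube. We now show that
existence can fail without any constraint. We use two copies of one system. On
consecutive time intervals, each copy in turn is driven at a frequency higher
than the one stored in the other. The intervals accumulate at $t=0$, so the
stored frequencies cannot be finite.

\begin{lemma}\label{L:relay}
Let $B$ be $m$-accretive in a Banach space $E$, with $0\in B0$ and mild
solutions $u_B$. Let $e\in E$ with $\|e\|\le1$. Let $\pi:E\to c_0$ be Lipschitz
with constant $L>0$ and constant along the orbits of the semigroup generated by
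$-B$. Suppose that for each $\tau\in(0,1]$ there are $\delta>0$ and a
continuous $w:[0,\tau]\times[0,\infty)\to[-\tau,\tau]$, with $w(t,\cdot)=0$ for
$t\le\tau/2$ and for $t=\tau$, such that
\begin{equation}\label{write}
 \text{for every $r\ge0$ there is $k\ge r$ with }\
 \bigl|\pi_k\bigl(u_B(\tau;0,0,w(\cdot,r)e)\bigr)\bigr|\ge3\delta .
\end{equation}
Let $A=B\times B$ in $X=E\oplus_2E$. Then there is a bounded continuous
$f:[0,1]\times X\to\R e\times\R e$ such that $u'+Au\ni f(t,u)$, $u(0)=0$, has
no solution on any interval $[0,b]$, $b>0$.
\end{lemma}

\begin{proof}
The operator $A$ is $m$-accretive, and its mild solutions are computed
componentwise. Put $t_0=1$. Given $t_n$, let $\delta_n,w_n$ correspond to
$\tau=t_n$, and put $t_{n+1}=\min\{t_n/2,\delta_n/L\}$. Define
\[
 \theta_n(x):=\sup_{k\ge1}\,
 k\min\bigl\{1,(|\pi_k(x)|/\delta_n-1)^+\bigr\}\qquad(x\in E).
\]
Locally only finitely many terms are nonzero, so $\theta_n:E\to[0,\infty)$ is
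continuous. Moreover, $\theta_n(x)\ge k$ if $|\pi_k(x)|\ge2\delta_n$.

Write $x=(x^0,x^1)\in X$ and read upper indices modulo $2$. Put $f(0,x)=0$ and,
for $t\in(t_{n+1},t_n]$,
\[
 f^n(t,x):=w_n\bigl(t,1+\theta_{n+1}(x^{n+1})\bigr)e,\qquad f^{n+1}(t,x):=0 .
\]
These expressions are continuous, vanish at $t=t_{n+1}$ and at $t=t_n$, and
have norm at most $t_n$. So $f$ is continuous on $[0,1]\times X$ and
$\|f\|\le1$.

Suppose that $u$ is a solution on $[0,b]$. For $t_n\le b$ put
$r_n=\theta_n(u^n(t_n))\in[0,\infty)$. On $[t_{n+1},t_n]$ the component
$u^{n+1}$ is unforced, so $\theta_{n+1}(u^{n+1}(t))=r_{n+1}$ there. On this
interval $u^n$ therefore has the same forcing as
$v:=u_B(\cdot;0,0,w_n(\cdot,1+r_{n+1})e)$. Now $v(t_{n+1})=0$ and
$\|u^n(t_{n+1})\|\le t_{n+1}\le\delta_n/L$. Hence
$\|u^n(t_n)-v(t_n)\|\le\delta_n/L$. By \eqref{write},
$|\pi_k(u^n(t_n))|\ge2\delta_n$ for some $k\ge1+r_{n+1}$. Thus
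$r_n\ge1+r_{n+1}$ for all large $n$, which is impossible for nonnegative real
numbers.
\end{proof}

The diagonal operator in case (ii) below is modelled on Schechter's example in
$\ell^\infty$ \cite{Sch87}.

\begin{theorem}[Nonexistence]\label{T:ex}
There are a Banach space $X$ isomorphic to $c_0$, a single-valued $m$-accretive
operator $A$ in $X$ with $A0=0$, and a bounded continuous
$f:[0,1]\times X\to X$ with values in a two-dimensional subspace, such that
\[
 u'+Au\ni f(t,u),\qquad u(0)=0,
\]
has no mild solution on any interval $[0,b]$, $b>0$. Either of the following
can be arranged in addition.
\begin{enumerate}
\item[(i)] $A$ is densely defined with bounded range, and
$\|S(t)x-S(s)x\|\le3|t-s|$ for all $x\in X$ and $s,t\ge0$.
\item[(ii)] $A$ is linear and $X^*$ is locally uniformly convex.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{L:relay}. Given $\tau\in(0,1]$, choose a smooth $\phi$ with
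compact support in $(\tau/2,\tau)$, $0\le\phi\le\tau$ and $I:=\int\phi>0$.
Integration by parts gives a constant $c_\phi$ with
\begin{equation}\label{osc}
 \Bigl|\int_0^t\phi(s)\cos(\nu s)\,ds\Bigr|\le c_\phi/\nu
 \qquad(0\le t\le\tau,\ \nu>0).
\end{equation}
In both cases we take $\delta=I/12$ and $w(t,r)=\phi(t)\cos(\nu t)$, where
$\nu=\nu_0(r+2)$ and $\nu_0\ge1$ is large, depending only on $\phi$. We write
$w(t)$ for $w(t,r)$.

\emph{Case (i).} Let $E$ be the space of pairs $(y,z)$ of convergent real
sequences, with norm $\sup_k(|y_k|+|z_k|)$. Let $P$ be the nearest-point map of
$\R$ onto $[-1,1]$. Define
\[
 B(y,z):=\bigl((P(ky_k))_k,\,(-|P(ky_k)|)_k\bigr)
\]
for those $(y,z)\in E$ for which $(P(ky_k))_k$ converges. For two such points
put $p_k=P(ky_k)$ and $\bar p_k=P(k\bar y_k)$. As $P$ is nondecreasing,
\begin{align*}
 |y_k-\bar y_k+\lambda(p_k-\bar p_k)|&=|y_k-\bar y_k|+\lambda|p_k-\bar p_k|,\\
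 \bigl|z_k-\bar z_k-\lambda(|p_k|-|\bar p_k|)\bigr|
 &\ge|z_k-\bar z_k|-\lambda|p_k-\bar p_k|.
\end{align*}
Adding these shows that $B$ is accretive. Given $(\xi,\zeta)\in E$ and
$\lambda>0$, the sequence $p_k=P(k\xi_k/(1+\lambda k))$ converges, and
$y_k=\xi_k-\lambda p_k$ satisfies $P(ky_k)=p_k$. With
$z_k=\zeta_k+\lambda|p_k|$ we get $(y,z)+\lambda B(y,z)=(\xi,\zeta)$. So $B$ is
$m$-accretive. Its values have norm at most $2$, so
$\|J_\lambda x-x\|\le2\lambda$ and $D(B)$ is dense.

Let $e=(\mathbf 1,0)$, where $\mathbf 1=(1,1,\dots)$. The resolvents act
coordinatewise. Hence a mild solution with forcing $we$ satisfies the Lipschitz
equations
\[
 y_k'=-P(ky_k)+w,\qquad z_k'=|P(ky_k)| .
\]
For $w=0$ the orbits are $2$-Lipschitz in time, which gives the bound in (i),
and $m_k:=|y_k|+z_k$ is constant. So $\pi_k:=m_k-\lim_jm_j$ defines a Lipschitz
map $\pi:E\to c_0$ that is constant along orbits.

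Now take $w$ as above and initial value $0$. Since $|w|\le1$, the solution is
$y_k(t)=\int_0^te^{-k(t-s)}w(s)\,ds$, for which $|ky_k|\le1$. Moreover
$ky_k\to w$ pointwise as $k\to\infty$. Therefore
\[
 \lim_jm_j(\tau)=\int_0^\tau|w|\ge\int_0^\tau\phi(s)\cos^2(\nu s)\,ds
 \ge I/2-c_\phi/\nu .
\]
On the other hand, integration by parts and \eqref{osc} give
$|y_k|\le2c_\phi/\nu$. For $k=\lfloor r\rfloor+1$ it follows that
$m_k(\tau)\le2(1+k)c_\phi/\nu\le2c_\phi/\nu_0$. So $|\pi_k|\ge I/4=3\delta$ at
time $\tau$ if $\nu_0$ is large. This is \eqref{write}.

\emph{Case (ii).} Let $E$ be the space of convergent complex sequences,
regarded as a real space, and write $y_\infty=\lim y_k$. Its dual is
$\ell^1(\N\cup\{\infty\};\mathbb C)$ under the pairing
$\operatorname{Re}\sum_{k\le\infty}\mu_ky_k$. The equivalent norm
\[
 \|\mu\|_*^2:=\Bigl(\sum_{k\le\infty}|\mu_k|\Bigr)^2
 +\Bigl(\sum_{k<\infty}|\mu_k|\Bigr)^2+\sum_{k<\infty}2^{-k}|\mu_k|^2
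\]
is weak$^*$ lower semicontinuous. It is therefore dual to an equivalent norm on
$E$, which we use from now on. For this norm $\|\mathbf 1\|\le1$.
Multiplication by a convergent sequence of modulus at most $1$ is a
contraction, because its adjoint is.

Suppose that $2\|\mu\|_*^2+2\|\mu^n\|_*^2-\|\mu+\mu^n\|_*^2\to0$. By convexity
the same holds for each term in the definition of $\|\cdot\|_*^2$. The last two
terms give $\mu^n_k\to\mu_k$ for $k<\infty$ and convergence of the
$\ell^1(\N)$-norms, hence convergence in $\ell^1(\N)$. The first term then
gives $|\mu^n_\infty|\to|\mu_\infty|$ and
$|\mu^n_\infty+\mu_\infty|\to2|\mu_\infty|$, so $\mu^n_\infty\to\mu_\infty$.
Thus $E^*$ is locally uniformly convex, and so is $X^*=E^*\oplus_2E^*$.

Let $By=(\mathrm iky_k)_k$ for those $y$ for which this sequence converges. The
resolvent is multiplication by $((1+\mathrm i\lambda k)^{-1})_k$, so $B$ is
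$m$-accretive. Let $e=\mathbf 1$. Mild solutions with forcing $we$ satisfy
$y_\infty=0$ and $y_k'+\mathrm iky_k=w$. Hence $\pi_k(y):=|y_k-y_\infty|$
defines a Lipschitz map into $c_0$ that is constant along orbits. For initial
value $0$ and $k=\lceil\nu\rceil\ge r$,
\[
 |y_k(\tau)|\ge\int_0^\tau\phi(s)\cos(ks)\cos(\nu s)\,ds
 \ge\frac12\int_0^\tau\phi(s)\cos((k-\nu)s)\,ds-\frac{c_\phi}{\nu}
 \ge\frac{\cos1}{2}I-\frac{c_\phi}{\nu}.
\]
Since $\cos1>1/2$, this is at least $I/4$ if $\nu_0$ is large. So \eqref{write}
holds again.
\end{proof}

\begin{remark}
With $K\equiv X$, both examples satisfy (H), and \eqref{betaf} holds with
$k=0$. Case (i) shows that (II) is false without an assumption on $X$, even for
equicontinuous semigroups. In case (ii) the norm of $X$ is Fr\'echet
differentiable \cite[Chapter II]{DGZ93}, so the uniformity in
Theorem~\ref{T:UG} cannot be dropped. Adjoining the equation $s'=1$ makes the
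examples autonomous, with three-dimensional range. I do not know whether
$m$-accretive operators in reflexive spaces always have compact reachable sets.
\end{remark}

\end{document}
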